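\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{mainprop}[mainthm]{Proposition}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\renewcommand{\hat}{\widehat}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Exact thresholds and missing distances]{Exact Thresholds and Missing Distances in Random Subsets of $\Z^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
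Let $\Omega_N$ contain each point of $[-N,N]^d\cap\Z^d$ independently with probability $p$, and let $S_\lambda$ be the lattice sphere of squared radius $\lambda$. For every $d\ge2$ and a suitable finite set $\cQ$, we locate the threshold at which every subset $B\subseteq\Omega_N$ of relative density $\delta$ has many differences in $\cQ\cdot S_\lambda$. To any prescribed accuracy it is $p|\cQ||S_\lambda|=\kappa(\delta)$, the mean degree at which the Erd\H os--R\'enyi graph has independence ratio $\delta$.

For $d\ge5$ and $p\gtrsim N^{-d^2/(d+2)}$, we also show that $B$ realizes every multiple $\lambda\le N^2$ of a single modulus as a squared distance, apart from $O_d(\log(2/\delta))$ dyadic blocks and a set on which $\sum p|S_\lambda|$ is bounded. The ranges of $d$ and $p$ and the order of the number of blocks are optimal. These results strengthen a theorem of Giannitsi and Palsson.
\end{abstract}
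\maketitle
\tableofcontents

\section{Introduction}

Szemer\'edi's theorem \cite{Sz} is the model for results in which density alone forces a pattern. A geometric counterpart, due to Furstenberg, Katznelson and Weiss \cite{FKW}, says that a planar set of positive upper density determines every large distance. In the lattice, congruences intervene. Magyar \cite{Ma} proved that for $d\ge5$ the squared distances of a dense subset of $\Z^d$ include all large multiples of a modulus depending only on $d$ and the density. Lyall and Magyar \cite{LM} added optimal counts, pinned distances and trees.

Conlon and Gowers \cite{CG} and Schacht \cite{Sc} showed that many density theorems persist inside sparse random sets. Giannitsi and Palsson \cite{GP} applied Schacht's theorem to lattice distances, for $d\ge5$ and retention probability $p=N^{-\gamma}$ with $0<\gamma<d-2$. They found a finite set $\cQ$ such that, with high probability, every dense subset of the random set has many pairs at one of the squared distances $q^2\lambda$, $q\in\cQ$, whenever $p^{-2/(d-2)}\lesssim\lambda\lesssim N^2$. They also showed that any one scale far below this range can be avoided. This determines the threshold up to an unspecified constant factor. Lee, Lee and Seo \cite{LLS} have since proved that thresholds coming from Schacht's theorem are sharp under a balancedness assumption, by a method that does not locate them.

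We strengthen the main theorem of \cite{GP} in three ways. We find the exact threshold for a suitable $\cQ$, in every dimension $d\ge2$. We show that almost all scales survive far below that threshold, down to $p^{-2/d}$. Finally, we replace the family of dilations by one modulus, and so describe which sets of distances a dense subset can miss.

\subsection{Main Results}
Let $Q_N=[-N,N]^d\cap\Z^d$ and $S_\lambda=\{v\in\Z^d:|v|^2=\lambda\}$. We consider only integers $\lambda\ge1$ with $S_\lambda\ne\varnothing$. Throughout, $0<p\le1/2$, the set $\Omega_N$ contains each point of $Q_N$ independently with probability $p$, and $n=p|Q_N|$. A set $B$ is \emph{$\delta$-dense} if $B\subseteq\Omega_N$ and $|B|\ge\delta|\Omega_N|$. Put $D^2(B)=\{|x-y|^2:x,y\in B\}$. For finite $\cQ\subset\N$ define the normalized count
\[
\cC^{\cQ}_\lambda(B)=\frac1{p^2|Q_N||\cQ||S_\lambda|}\sum_{x\in\Z^d}\sum_{q\in\cQ}\sum_{v\in S_\lambda}\one_B(x)\one_B(x+qv),
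\]
and write $\cC_\lambda$ when $\cQ=\{1\}$. The \emph{weight} of $\Lambda\subset\N$ is $w(\Lambda)=p\sum_{\lambda\in\Lambda}|S_\lambda|$.

Bayati, Gamarnik and Tetali \cite{BGT} proved that the expected independence number of $G(m,c/m)$, divided by $m$, has a limit $\alpha(c)$. The function $\alpha$ is a decreasing bijection from $(0,\infty)$ to $(0,1)$; see Lemma \ref{lm:mono}. Define
\[
\kappa(\delta)=\alpha^{-1}(\delta).
\]
Frieze \cite{Fr} showed that $\alpha(c)\sim2c^{-1}\log c$ as $c\to\infty$, so $\kappa(\delta)\sim2\delta^{-1}\log(1/\delta)$ as $\delta\to0$.

\begin{mainthm}\label{thm:A}
Let $d\ge2$, $0<\delta<1$ and $0<\eps<\kappa(\delta)$. There are a finite set $\cQ\subset\N$ and constants $c_0,c_1,c_2,\mathfrak c>0$, depending only on $d,\delta,\eps$, such that for $n\ge c_1$ each of the following holds with probability at least $1-e^{-\mathfrak cn}$.
\begin{enumerate}
\item[(i)] Every $\delta$-dense $B$ satisfies $\cC_\lambda^\cQ(B)\ge c_0$ for all $\lambda\le c_2N^2$ with
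\[
p|\cQ||S_\lambda|\ge\kappa(\delta)+\eps.
\]
\item[(ii)] For a given $\lambda$ with $p|\cQ||S_\lambda|\le\kappa(\delta)-\eps$, some $\delta$-dense $B$ has $\cC^\cQ_\lambda(B)=0$.
\item[(iii)] If $d\ge5$ and $p\ge c_1N^{-d^2/(d+2)}$, then every $\delta$-dense $B$ satisfies
\[
|\cQ|\,w\big(\{\lambda\le c_2N^2:\cC^\cQ_\lambda(B)<c_0\}\big)<\kappa(\delta)+\eps.
\]
\end{enumerate}
Moreover, any $c_0<\delta^2$ may be prescribed in advance, if $\kappa(\delta)+\eps$ in \textup{(i)} and \textup{(iii)} is replaced by a constant depending on $\delta$ and $c_0$.
\end{mainthm}

For $d\ge5$, part (i) gives the range of \cite{GP}, with a different family $\cQ$. As observed there, the failure probability has the best possible exponential order, since $\Omega_N$ may be empty. Part (iii) leaves only $O(p^{-1}X^{1-d/2})$ exceptional scales in $[X,2X]$. This is $o(X)$ once $X$ is much larger than $p^{-2/d}$, the typical squared distance between nearest points of $\Omega_N$.

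The second theorem needs no family of dilations. A \emph{dyadic block} is an interval $[2^j,2^{j+1})$ with $j\ge0$.

\begin{mainthm}\label{thm:B}
Let $d\ge5$ and $0<\delta<1$. There are $K\lesssim_d\log(2/\delta)$, $M\le(2/\delta)^{O_d(1)}$, $q\in\N$ and $c_1,\mathfrak c>0$, depending only on $d,\delta$, with the following property. If $p\ge c_1N^{-d^2/(d+2)}$, then with probability at least $1-e^{-\mathfrak cn}$, for every $\delta$-dense $B$ there are a union $E$ of at most $K$ dyadic blocks and a set $\Lambda$ with $w(\Lambda)\le M$ such that
\[
\cC_\lambda(B)\ge1/M\qquad\text{for every multiple $\lambda\le N^2$ of $q$ outside $E\cup\Lambda$}.
\]
In particular, all these $\lambda$ belong to $D^2(B)$.
\end{mainthm}

Each of the three kinds of exception does occur, and neither hypothesis can be relaxed.

\begin{mainprop}\label{prop:C}
Let $d\ge2$ and suppose that $n\to\infty$.
\begin{enumerate}
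\item[(a)] Fix $q,K,M$. Let $E$ be a union of $K$ dyadic blocks and let $w(\Lambda)\le M$, both sets being deterministic. With probability tending to $1$, some subset of $\Omega_N$ of relative density at least $q^{-d}(2d)^{-dK}/(2M+2)$ has all its squared distances in $q\Z\setminus(E\cup\Lambda)$. Theorem \ref{thm:B} requires $K\gtrsim_d\log(1/\delta)$ for small $\delta$.
\item[(b)] If $d\ge5$ and $p=o(N^{-d^2/(d+2)})$, then for any choice of constants the conclusions of Theorems \ref{thm:A}\textup{(iii)} and \ref{thm:B} fail for $B=\Omega_N$ with probability tending to $1$.
\item[(c)] If $d\le4$ and $\delta\le4^{-d}$, the conclusion of Theorem \ref{thm:B} fails for any fixed $q,K,M$.
\item[(d)] If $d\ge5$ and $p\to0$, then Theorem \ref{thm:A}\textup{(ii)} holds for every fixed finite $\cQ$. Thus no family of dilations has a threshold below $\kappa(\delta)$.
\end{enumerate}
\end{mainprop}

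In \cite{GP} the number of dilations is polynomial in $1/\delta$, and the applications concern patterns of fixed size in $D^2(B)$ for $\gamma<d-2$. Theorem \ref{thm:B} improves both.

\begin{maincor}\label{cor:D}
Let $d\ge5$, $0<\delta<1$ and $p=N^{-\gamma}$ with $0<\gamma<d-1$. Take $q,K,M$ from Theorem \ref{thm:B}. For large $N$, with probability at least $1-e^{-\mathfrak cn}$, every $\delta$-dense $B$ has the following properties.
\begin{enumerate}
\item[(i)] If $p|S_\lambda|>M$ and $4^Kq^2\lambda\le N^2$, then $(2^jq)^2\lambda\in D^2(B)$ for some $0\le j\le K$.
\item[(ii)] We have $|D^2(B)|\simeq_{d,\delta}N^2$, and $D^2(B)$ contains an arithmetic progression of difference $q$ and length $\gtrsim_{d,\delta}\min\{N^2,N^{d-\gamma}\}$.
\end{enumerate}
\end{maincor}

The number of dilations in (i) has optimal order by Proposition \ref{prop:C}(a). The first assertion of (ii) fails for $\gamma>d-1$, where typically $|\Omega_N|^2=o(N^2)$. We do not determine the best $M$ or $q$ in Theorem \ref{thm:B}, nor the threshold for an arbitrary prescribed $\cQ$.

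\subsection{Proof Outline}\mbox{}

\emph{Almost positive definite measures.} On the differences that $B$ is supposed to avoid, we place a measure whose Fourier transform is almost nonnegative. Fej\'er weights on the dilations remove the arithmetic oscillation, as in the theory of van der Corput sets \cite{KM}. Slowly growing weights on the dyadic blocks remove the Euclidean oscillation. For Euclidean sets avoiding many widely separated distances, exponential decay of the density is due to Bukh \cite{Bu}, and a proof by positive definiteness to de Oliveira Filho and Vallentin \cite{OV}.

\emph{Transference.} In place of Schacht's theorem we compare the random distance graph directly with $G(m,c/m)$. We use the interpolation method of Guerra and Toninelli \cite{GT} and Franz and Leone \cite{FL}. Lemma \ref{lm:mono} is a form of the argument of \cite{BGT}, and the use of positive definite kernels to reach a mean-field value follows Franz and Toninelli \cite{FT}. Those arguments need independent random edges, while here only the vertices are random. Lemma \ref{lm:spectral} bridges this gap, and Lemma \ref{lm:lower} gives the matching lower bound. Both work by adding vertices, as in the cavity method \cite{ASS}.

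\emph{Completion and sharpness.} The comparison fails with probability $e^{-cn}$, and there are $\exp(O(p^{-2/d}))$ sets of scales of bounded weight. A union bound therefore works when $p\gtrsim N^{-d^2/(d+2)}$. Periodic colorings and a first moment estimate give the counterexamples.

\section{Preliminaries}

\subsection{Notation}
Subscripts on $\lesssim$, $\simeq$ and $O(\cdot)$ indicate the dependence of the implied constant. Let $e(x)=e^{2\pi ix}$ and $\hat\mu(\xi)=\sum_x\mu(x)e(-x\cdot\xi)$. A \emph{measure} is an even, nonnegative, finitely supported function on $\Z^d$. Let $\sigma_\lambda^{(g)}$ be the uniform probability measure on $gS_\lambda$, and let $\sigma_\lambda=\sigma_\lambda^{(1)}$. The Fourier transform $\omega$ of normalized surface measure on the unit sphere satisfies, for $d\ge5$,
\begin{equation}\label{eq:omega}
\omega(\beta)\ge\tfrac12\quad\text{if }|\beta|\le\tfrac16,\qquad|\omega(\beta)|\lesssim_d(1+|\beta|)^{-2}.
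\end{equation}
We abbreviate $V=Q_N$ and $\Omega=\Omega_N$. A matrix $D$ has operator norm $\|D\|$, Frobenius norm $\|D\|_F$, and cut norm $\|D\|_\square=\max_{X,Y}|\sum_{x\in X,y\in Y}D(x,y)|$. Its principal submatrix on $\Omega$ is $D|_\Omega$.

\subsection{Auxiliary Results}
For $d\ge5$ it is classical that $|S_\lambda|\simeq_d\lambda^{d/2-1}$. Put $s_\lambda=\Gamma(d/2)\pi^{-d/2}\lambda^{1-d/2}|S_\lambda|\simeq_d1$. Magyar, Stein and Wainger \cite[Proposition 4.1]{MSW} proved that, uniformly in $\xi$,
\begin{multline}\label{eq:MSW}
s_\lambda\hat\sigma_\lambda(\xi)=\sum_{m\ge1}\sum_{a\in(\Z/m\Z)^\times}e(-a\lambda/m)\sum_{\ell\in\Z^d}G(a/m,\ell)\,\varphi(m\xi-\ell)\,\omega\big(\sqrt\lambda(\xi-\ell/m)\big)\\+O_d(\lambda^{1-d/4}).
\end{multline}
Here the normalized Gauss sums satisfy $|G(a/m,\ell)|\lesssim_dm^{-d/2}$, and $\varphi$ is a fixed smooth, compactly supported function equal to $1$ near $0$.

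\begin{lemma}\label{lm:product}
Let $d\ge5$ and $\eta>0$. There is $r\in\N$ such that, for every multiple $R$ of $r$ and all $\lambda\equiv\lambda'\pmod r$ that are large in terms of $d,\eta,R$,
\[
\big|\hat\sigma_\lambda(\theta+\beta)-\hat\sigma_{\lambda'}(\theta)\,\omega(\sqrt\lambda\beta)\big|\le\eta
\]
whenever $\theta\in R^{-1}\Z^d$ and $\|\beta\|_\infty\le1/(2R)$.
\end{lemma}

\begin{proof}
The terms $m>m_0$ in \eqref{eq:MSW} contribute $O_d(m_0^{-1/2})$. Put $r=m_0!$ and $\xi=\theta+\beta$, and let $m\le m_0$. If $\ell/m\ne\theta$, then $|\xi-\ell/m|\ge1/(2R)$. If $\ell/m=\theta$ and $\varphi(m\beta)\ne1$, then $|\beta|\gtrsim_d1/m_0$. In both cases the factor $\omega$ tends to zero uniformly as $\lambda\to\infty$. So for large $\lambda$,
\[
s_\lambda\hat\sigma_\lambda(\theta+\beta)=k(\theta)\,\omega(\sqrt\lambda\beta)+O_d(m_0^{-1/2}),
\]
where $k(\theta)$ depends on $\lambda$ only modulo $r$. Taking $\beta=0$ gives $k(\theta)=s_{\lambda'}\hat\sigma_{\lambda'}(\theta)+O_d(m_0^{-1/2})$. Taking also $\theta=0$ gives $s_\lambda=s_{\lambda'}+O_d(m_0^{-1/2})$. Divide by $s_\lambda$ and choose $m_0$ large.
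\end{proof}

\begin{lemma}\label{lm:count}
Let $d\ge5$, $N\ge2$ and $K,M,\eps>0$. Let $\mathcal F$ consist of the subsets of $\{1,\dots,N^2\}$ formed by a set of weight at most $M$ and at most $K$ further points. For large $c_1=c_1(d,K,M,\eps)$ the following hold.
\begin{enumerate}
\item[(i)] If $p\ge c_1N^{-d^2/(d+2)}$, then $|\mathcal F|\le e^{\eps n}$.
\item[(ii)] For every $p$, at most $e^{\eps n}$ members of $\mathcal F$ lie in $\{\lambda:np|S_\lambda|\ge c_1\log N\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $w(\Lambda)\le M$, then $\sum_{\lambda\in\Lambda}\lambda^{d/2-1}\le X$, where $X\simeq_dM/p$. For $s>0$, the number of such sets is at most
\[
e^{sX}\prod_{\lambda\ge1}\big(1+e^{-s\lambda^{d/2-1}}\big)\le\exp\big(sX+O_d(s^{-2/(d-2)})\big).
\]
The choice $s=X^{-(d-2)/d}$ gives $|\mathcal F|\le(N^2+1)^K\exp(O_d((M/p)^{2/d}))$. In case (i) we have $n\ge c_1^{1+2/d}p^{-2/d}$ and $n\ge c_1N$, which suffices. In case (ii), each set has at most $K+Mn/(c_1\log N)$ elements. If any $\lambda\le N^2$ qualifies, then $n^2\gtrsim_dc_1N^2$, because $p|S_\lambda|\lesssim_dn/N^2$. Hence $(N^2+1)^{K+Mn/(c_1\log N)}\le e^{\eps n}$.
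\end{proof}

\begin{lemma}\label{lm:conc}
Suppose that $f(\Omega)$ changes by at most $1$ when a point is added to $\Omega$. For $0<\eps\le1$, each of the two events $\pm(f-\E f)\ge\eps n$ has probability at most $e^{-\eps^2n/4}$.
\end{lemma}

\begin{proof}
Reveal the points in turn. The martingale increments are $(\one_\Omega(x)-p)\Delta_x$, with $\Delta_x\in[-1,1]$ determined by the past. Since $e^y\le1+y+y^2$ for $|y|\le1$, we get $\E e^{s(f-\E f)}\le e^{s^2n}$ for $|s|\le1$. Take $s=\pm\eps/2$.
\end{proof}

We quote two more probabilistic estimates. For a symmetric $V\times V$ matrix $D$,
\begin{equation}\label{eq:RV}
\E\|D|_\Omega\|_\square\lesssim p^2|V|\|D\|+p\sum_x|D(x,x)|+p^{3/2}|V|^{1/2}\|D\|_F,
\end{equation}
with an absolute constant. This is the theorem of Rudelson and Vershynin \cite[Theorem 1.5]{RV}, after bounding the cut norm of the off-diagonal part by $2|V|\|D\|$ and the sum of the column lengths by $|V|^{1/2}\|D\|_F$.

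Next, let $W$ be a binomial random subset of $V$, let $\epsilon_x$ be independent random signs, and let $\mathcal Y\subset[0,\infty)^V$ be bounded. Symmetrization and the contraction principle \cite[Lemma 6.3 and Theorem 4.12]{LT} give
\begin{equation}\label{eq:LT}
\E\sup_{y\in\mathcal Y}\Big|\sum_x\big(\one_W(x)-\E\one_W(x)\big)(e^{-y_x}-1)\Big|\le4\,\E\sup_{y\in\mathcal Y}\Big|\sum_{x\in W}\epsilon_xy_x\Big|.
\end{equation}

\section{Almost Positive Definite Measures}

Call a measure $\mu\le p$ \emph{$\eta$-diffuse} if there is a measure $\mu'\le\eta p$ of the same mass with $\|\hat\mu-\hat{\mu'}\|_\infty\le\eta$. We call $\mu'$ a \emph{model} of $\mu$. This section constructs diffuse measures whose Fourier transforms are almost nonnegative.

For $1\le g<L$ put $f_L(g)=2(L-g)/(L(L-1))$. These numbers sum to $1$ and are at most $2/L$. Positivity of the Fej\'er kernel says that
\begin{equation}\label{eq:fejer}
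\sum_{g=1}^{L-1}f_L(g)\cos(2\pi gx)\ge-\frac1{L-1}\qquad(x\in\R).
\end{equation}

\subsection{Multiple Dilations}
A finite, nonempty, symmetric set $S\subset\Z^d\setminus\{0\}$ is \emph{$R$-reduced} if any two of its points on a common ray from the origin have ratio $a/a'$ with integers $1\le a,a'\le R$. Spheres are $1$-reduced.

\begin{lemma}\label{lm:Q}
For $R\in\N$ and $\eta>0$ there are $L\in\N$ and $\cQ\subseteq\{1,\dots,L-1\}$, with $|\cQ|\ge1/\eta$, such that the following hold for every $R$-reduced $S$. We have $|\cQ\cdot S|=|\cQ||S|$. The uniform probability measure $\nu$ on $\cQ\cdot S$ satisfies $\hat\nu\ge-\eta$. Some probability measure $\nu'\le\eta/(|\cQ||S|)$ supported on $\bigcup_{g<L}gS$ satisfies $\|\hat\nu-\hat{\nu'}\|_\infty\le\eta$.
\end{lemma}

\begin{proof}
Let $J$ be large, put $L=J^3$, and draw $q_1,\dots,q_J$ independently with law $f_L$. The probability that $aq_i=a'q_j$ for some $i\ne j$ and $a,a'\le R$ is at most $2R^2/J$. With probability tending to $1$ we also have
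\begin{equation}\label{eq:sample}
\sup_x\Big|\frac1J\sum_i\cos(2\pi q_ix)-\sum_gf_L(g)\cos(2\pi gx)\Big|\le\frac\eta2.
\end{equation}
Indeed, apply Hoeffding's inequality at the points $j/L^2$, $0\le j<L^2$, and note that the difference is $4\pi L$-Lipschitz. Fix an outcome satisfying \eqref{eq:sample} and with no such coincidence, and let $\cQ=\{q_1,\dots,q_J\}$. Then $(q,v)\mapsto qv$ is injective on $\cQ\times S$.

Let $\nu'$ be the law of $gv$, where $g$ has law $f_L$ and $v$ is independent and uniform on $S$. A ray contains at most $R^2$ points of $S$, so $\nu'\le2R^2/(L|S|)\le\eta/(J|S|)$. Averaging \eqref{eq:fejer} and \eqref{eq:sample} over $x=v\cdot\xi$ gives $\hat{\nu'}\ge-\eta/2$ and $|\hat\nu-\hat{\nu'}|\le\eta/2$.
\end{proof}

\subsection{A Single Modulus}
Now let $d\ge5$. When $(L!)^2$ divides $\lambda$, the dilates can all be placed on the one sphere $S_\lambda$. Define the probability measure
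\begin{equation}\label{eq:nu}
\nu_\lambda=\sum_{g=1}^{L-1}f_L(g)\,\sigma^{(g)}_{\lambda/g^2},\qquad\text{so that}\qquad\nu_\lambda\lesssim_dL^{d-2}\sigma_\lambda.
\end{equation}

\begin{lemma}\label{lm:ramp}
There is $a=a(d)\in(0,1/2]$, and for each $L\ge2$ a multiple $q_0=q_0(d,L)$ of $(L!)^2$, with the following property. Let $\tau>0$, and let $u_\lambda\ge0$ be finitely supported on multiples of $q_0$, with sum $c$. Put $T_j=\tau+\sum_{\lambda<2^j}u_\lambda$. If
\begin{equation}\label{eq:ramp}
T_{j+1}\le(1+a)T_j\qquad\text{for all }j\ge0,
\end{equation}
then $\sum_\lambda u_\lambda\hat\nu_\lambda\ge-\tau/2-2c/(L-1)$.
\end{lemma}

\begin{proof}
Take $r$ from Lemma \ref{lm:product} with $\eta=1/(L-1)$. Put $R=rL!$, and let $q_0$ be a large multiple of $r(L!)^2$. Write $\xi=\theta+\beta$ with $\theta\in R^{-1}\Z^d$ and $\|\beta\|_\infty\le1/(2R)$. For each $g<L$, apply that lemma at $g\theta+g\beta$, with modulus $R/g$ and squared radii $\lambda/g^2$ and $q_0$. This gives
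\[
|\hat\nu_\lambda(\xi)-z\,\omega(\sqrt\lambda\beta)|\le\eta,\qquad z=\sum_gf_L(g)\hat\sigma_{q_0}(g\theta).
\]
The number $z$ does not depend on $\lambda$, and $-\eta\le z\le1$ by \eqref{eq:fejer}. Thus $\hat\nu_\lambda(\xi)\ge\max\{z,0\}\,\omega(\sqrt\lambda\beta)-2\eta$. It suffices to show that $\sum u_\lambda\omega(\sqrt\lambda\beta)\ge-\tau/2$.

We may assume $\beta\ne0$. Let $k\ge0$ be least with $2^{k+1}|\beta|^2>1/36$. By \eqref{eq:omega}, the terms $\lambda<2^k$ contribute at least $(T_k-\tau)/2$. For $j\ge k$, the block $[2^j,2^{j+1})$ has mass at most $a(3/2)^{j-k}T_k$, and on it $|\omega(\sqrt\lambda\beta)|\lesssim_d2^{k-j}$. Together these blocks contribute $O_d(aT_k)$, which is at most $T_k/2$ in absolute value when $a$ is small.
\end{proof}

\begin{lemma}\label{lm:diffuse}
Let $d\ge5$ and $c,\eta,L>0$, with $L$ an integer. There is $C=C(d,c,\eta,L)$ with the following property. Let $\mu\le p$ be a nonnegative combination of measures $\sigma^{(g)}_\lambda$ with $g\le L$. Suppose that $\mu$ has mass at most $c$ and gives mass at most $\eta/4$ to $\{|x|\le Cp^{-1/d}\}$. Then $\mu$ is $\eta$-diffuse, with a model supported within distance $Cp^{-1/d}$ of the support of $\mu$.
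\end{lemma}

\begin{proof}
Take $r$ from Lemma \ref{lm:product} with accuracy $\eta/(8c)$. Put $\ell=\lceil(c/(\eta p))^{1/d}\rceil$, let $\chi$ be the uniform probability measure on $rL!\,\{-\ell,\dots,\ell\}^d$, and set $\mu'=\mu*\chi$. Then $\mu'\le\eta p$, and the support condition holds for large $C$.

Let $h$ lie in the support of $\chi$, and write $g\xi=\theta+\beta$ with $\theta\in r^{-1}\Z^d$ and $\|\beta\|_\infty\le1/(2r)$. Then $e(h\cdot\xi)=e(h\cdot\beta/g)$. If $g\sqrt\lambda>Cp^{-1/d}$ and $C$ is large, Lemma \ref{lm:product} and \eqref{eq:omega} give
\[
|e(h\cdot\xi)-1|\,|\hat\sigma_\lambda(g\xi)|\le2\pi|h||\beta||\omega(\sqrt\lambda\beta)|+\frac\eta{4c}\le O_d\Big(\frac{|h|}{\sqrt\lambda}\Big)+\frac\eta{4c}\le\frac\eta{2c}.
\]
So these spheres contribute at most $\eta/2$ to $|\hat\mu-\hat{\mu'}|$. The others contribute at most twice their mass, hence at most $\eta/2$.
\end{proof}

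\section{Sparse Transference with the Exact Constant}

For a multigraph $G$, possibly with loops, and $0<t\le1$, put
\[
\Psi_t(G)=\max_{B}\big(|B|-t\,e_G(B)\big),
\]
where $e_G(B)$ counts the edges inside the vertex set $B$. For a simple graph, $\Psi_1$ is the independence number, as one sees by deleting an endpoint of each edge in $B$. Adding an edge lowers $\Psi_t$ by an amount in $[0,1]$. Adding a vertex, with any edges at it, raises $\Psi_t$ by an amount in $[0,1]$.

A \emph{kernel} is a symmetric matrix $H$ with nonnegative entries. We write $H(X)=\sum_{x,y\in X}H(x,y)$, and attach two random graphs to $H$.
\begin{itemize}
\item If $H\le1$, the simple graph $G_H$ contains each edge $xy$ independently with probability $H(x,y)$. For a kernel on $V$, put $I_t(H)=\E\Psi_t(G_H[\Omega])$, with $G_H$ independent of $\Omega$.
\item In the Poisson multigraph, each ordered pair $(x,y)$, including $x=y$, independently contributes a Poisson number of edges with mean $H(x,y)/2$. Let $\Phi_t(H)$ be the expectation of $\Psi_t$ for this multigraph.
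\end{itemize}
Bernoulli and Poisson variables of mean $a$ can be coupled with mean absolute difference $2(a-1+e^{-a})\le a^2$. Hence
\begin{equation}\label{eq:couple}
|\E\Psi_t(G_H)-\Phi_t(H)|\le\tr H+\|H\|_F^2.
\end{equation}
Let $\phi_t(m,c)$ be the value of $\Phi_t$ at the constant kernel $c/m$ on $m$ points, and let $\psi_t(c)=\limsup_m\phi_t(m,c)/m$. By \eqref{eq:couple}, $\phi_1(m,c)/m\to\alpha(c)$.

\begin{lemma}\label{lm:mono}
For kernels $H,H'$ on the same set,
\begin{equation}\label{eq:mono}
\Phi_t(H)\le\Phi_t(H')+\tfrac12\max_X\big(H'(X)-H(X)\big).
\end{equation}
Moreover, $-m/2\le\partial_c\phi_1(m,c)\le-me^{-2c}/2$, so $\alpha$ is continuous and strictly decreasing. Finally, $\limsup_{c\to\infty}\psi_{1/(\delta c)}(c)\le\delta/2$.
\end{lemma}

\begin{proof}
Put $g_x=\Psi_t(G)-\Psi_t(G-x)$ and $X_s=\{x:g_x>s\}$. After an edge $xy$ is added, a set either pays $t$, omits $x$, or omits $y$. So $\Psi_t$ drops by exactly
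\[
\min\{t,g_x,g_y\}=\int_0^t\one_{X_s}(x)\one_{X_s}(y)\,ds.
\]
The derivative of an expectation with respect to a Poisson mean is the expected effect of one more point. Thus the derivative of $\Phi_t$ along the segment from $H'$ to $H$ is $\frac12\E\int_0^t(H'(X_s)-H(X_s))\,ds$, which proves \eqref{eq:mono}.

Likewise $\partial_c\phi_1(m,c)=-\frac1{2m}\E\int_0^1|X_s|^2ds$. For $s<1$ the set $X_s$ contains all isolated vertices, so $\E|X_s|\ge me^{-c}$. The derivative bounds follow.

For the constant kernel, $e_G(B)$ is Poisson with mean $c|B|^2/(2m)$. So for $s>0$,
\[
e^{s\phi_t(m,c)}\le\E e^{s\Psi_t}\le2^m\max_{y\ge0}\exp\big(m(sy-(1-e^{-st})cy^2/2)\big).
\]
Hence $\psi_t(c)\le s^{-1}\log2+s/(2c(1-e^{-st}))$. Take $t=1/(\delta c)$ and $s=\sqrt c$.
\end{proof}

The next lemma allows a deterministic graph to be replaced by one with independent random edges. It needs no smallness of the entries.

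\begin{lemma}\label{lm:spectral}
For $c,\eps>0$ there is $\eta>0$ with the following property. If $H,H'\le1$ are kernels on $V$ with row sums at most $c/p$, and $\|H-H'\|\le\eta/p$, then $|I_t(H)-I_t(H')|\le\eps n$.
\end{lemma}

\begin{proof}
Put $b=2/\eps$ and $Z(G)=\sum_Be^{b(|B|-te_G(B))}$. Write $\langle\cdot\rangle$ for the average over $B$ with these weights. The function $F(H)=b^{-1}\E\log Z(G_H[\Omega])$ satisfies $0\le F-I_t\le n/b$. It therefore suffices to bound by $n/b$ the derivative of $F$ along the segment from $H'$ to $H$.

Let $G$ be the random graph on $V$ at a point of this segment. For $x\notin\Omega$ and $B\subseteq\Omega$, put
\[
h_x(B)=\exp\big(b-bt\deg_G(x,B)\big)\in[0,e^b].
\]
For $x,y\notin\Omega$ and $i\in\{0,1\}$, averaging in $G[\Omega]$, put
\[
U_i(x,y)=\langle1+h_x+h_y+e^{-ibt}h_xh_y\rangle\in[1,(1+e^b)^2].
\]
Adding distinct $x,y$ to $\Omega$, with $i$ edges between them, multiplies $Z$ by $U_i(x,y)$. The edge $xy$ matters only when $x,y\in\Omega$, and $\Omega\setminus\{x,y\}$ is independent of $\Omega\cap\{x,y\}$. So the partial derivative of $F$ with respect to the probability of this edge is
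\[
\frac{p^2}{b(1-p)^2}\,\E\big[\one_{x,y\notin\Omega}\big(\log U_1(x,y)-\log U_0(x,y)\big)\big].
\]

Choose a polynomial $P(y)=\sum a_jy^j$ within $1/(16c)$ of $\log y$ on $[1,(1+e^b)^2]$, and put $A=\sum|a_j|(1+e^b)^{2j}$. Fix $\Omega$ and $G$. Expanding the powers writes $P(U_i(x,y))$ as a linear combination of products $f(x)g(y)$ with $|f|,|g|\le1$. The absolute values of the coefficients sum to at most $A$.

Let $D=H-H'$. For each such product, the sum of $D(x,y)f(x)g(y)$ over $x,y\notin\Omega$ is at most $\|D\||V|$ in absolute value, and so is its diagonal part. Also $\sum_{x,y}|D(x,y)|\le2c|V|/p$. Therefore
\[
\Big|\sum_{\substack{x,y\notin\Omega\\x\ne y}}D(x,y)\log U_i(x,y)\Big|\le\Big(2A\eta+\frac18\Big)\frac{|V|}p.
\]
Each edge occurs twice in this sum, and $p\le1/2$. The derivative of $F$ is thus at most $(8A\eta+\frac12)n/b$ in absolute value. Take $\eta=1/(16A)$.
\end{proof}

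We next show that a kernel with small entries has independent sets almost as large as those of the Erd\H os--R\'enyi graph. The proof gradually gathers the vertices into large clusters, and then uses \eqref{eq:mono} to separate the clusters.

\begin{lemma}\label{lm:lower}
For $c,\eps>0$ there is $\eta>0$ with the following property. If $p\le\eta$, $n\ge1/\eta$, and $H\le\eta$ is a kernel on $V$ with row sums at most $c/p$, then $I_1(H)\ge(\alpha(c)-\eps)n$.
\end{lemma}

\begin{proof}
We will choose large integers $k,b,J$, in this order, and then $\eta$. Note that $\sum_yH(x,y)^2\le\eta c/p$ for every $x$.

Given $\rho:V\to[0,\infty)$, place at each site $x$ an independent Poisson number of particles with mean $\rho(x)$. Join distinct particles at sites $x,y$ by a Poisson number of edges with mean $H(x,y)$. For the resulting multigraph put $\mathcal I(\rho)=\E\Psi_1$ and $F(\rho)=b^{-1}\E\log Z$, with $Z$ defined as above for this $b$ and $t=1$. Then $0\le F(\rho)-\mathcal I(\rho)\le\|\rho\|_1/b$.

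Let $W_1,\dots,W_J$ be independent binomial subsets of $V$ with retention probability $p/(kJ)$, and put
\[
\rho_i=(1-i/J)p+k\sum_{j\le i}\one_{W_j},\qquad0\le i\le J.
\]
Thus $\E\|\rho_i\|_1=n$. Coupling first the vertices and then the edges gives
\begin{equation}\label{eq:start}
|\mathcal I(\rho_0)-I_1(H)|\le p^2|V|+p^2\|H\|_F^2\le(1+c)\eta n.
\end{equation}

\emph{The clustered model.} Let $W$ be the disjoint union of the $W_j$, so that $\E|W|=n/k$. Under $\rho_J$, each $w\in W$ carries a Poisson number of particles with mean $k$. Making each of these numbers exactly $k$ changes the expectation of $\Psi_1$ by at most $n/\sqrt k$. Adding loops can only lower it. We arrive at the Poisson multigraph of the kernel $H_1$ induced by $H$ on $W\times\{1,\dots,k\}$.

Put $D_w=k\sum_{w'\in W}H(w,w')$. Let $H_2$ equal $D_w/k$ within the cluster of $w$, and $0$ between clusters. If $X$ has $a_w$ points in the cluster of $w$, then
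\[
H_2(X)-H_1(X)=\tfrac12\sum_{w,w'}H(w,w')(a_w-a_{w'})^2\ge0.
\]
By Lemma \ref{lm:mono},
\[
\Phi_1(H_1)\ge\Phi_1(H_2)=\sum_w\phi_1(k,D_w)\ge\sum_w\big(\phi_1(k,c)-k(D_w-c)_+\big).
\]
Conditionally on $w\in W_j$, the number $D_w$ is at most $k\eta$ plus a variable with mean at most $c$ and variance at most $k\eta c$. Hence
\begin{equation}\label{eq:end}
\E\mathcal I(\rho_J)\ge\big(\phi_1(k,c)/k-k^{-1/2}-k\eta-\sqrt{k\eta c}\big)n.
\end{equation}

\emph{One step.} Fix $i$ and put $\zeta=\rho_i-\rho_{i-1}=k\one_{W_i}-p/J$. Let $Y$ be the set of particles at intensity $\rho_{i-1}+s\zeta$, where $0\le s\le1$. The derivative of $F$ in $s$ is
\[
b^{-1}\sum_x\zeta(x)\,\E\log(1+\langle h_x\rangle),
\]
where $h_x(B)=\exp(b-b\deg(x,B))$ refers to a new particle at $x$. For $B_1,\dots,B_j\subseteq Y$, the average of $h_x(B_1)\cdots h_x(B_j)$ over the edges of the new particle is $e^{bj}e^{-Hu(x)}$, where
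\[
Hu(x)=\sum_{z\in Y}H(x,z)u_z,\qquad u_z=1-e^{-b|\{l:z\in B_l\}|}.
\]
The vector $u\in[0,1]^Y$ does not depend on $x$. Choose a polynomial $\sum a_jy^j$ within $1$ of $\log(1+y)$ on $[0,e^b]$, and put $A=\sum|a_j|e^{bj}$. Since $\E\|\zeta\|_1\le2n/J$, we obtain
\begin{equation}\label{eq:step}
\E|F(\rho_i)-F(\rho_{i-1})|\le\frac{2n}{bJ}+A\int_0^1\E\sup_{u\in[0,1]^Y}\Big|\sum_x\zeta(x)e^{-Hu(x)}\Big|\,ds.
\end{equation}

Split $Y=Y'\cup Y''$, where $Y''$ has intensity $sk\one_{W_i}+(1-s)p/J$. Then $Y'$ is independent of $W_i$, and $\E|Y'|\le n$. Put $\bar\zeta=k\one_{W_i}+p/J$. Deleting $Y''$ changes the expected supremum by at most
\[
\sum_{x,y}H(x,y)\,\E[\bar\zeta(x)\bar\zeta(y)]\le\frac{4cn}{J^2}+\frac{k\eta n}J.
\]
Next, $\E|\sum_x\zeta(x)|\le\sqrt{kn/J}\le n\sqrt{k\eta/J}$. Finally, \eqref{eq:LT}, applied conditionally on $Y'$, gives
\[
\E\sup_{u\in[0,1]^{Y'}}\Big|\sum_x\zeta(x)(e^{-Hu(x)}-1)\Big|\le4k\,\E\sum_{z\in Y'}\Big|\sum_{x\in W_i}\epsilon_xH(x,z)\Big|\le4n\sqrt{k\eta c/J},
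\]
because each inner sum has second moment at most $\eta c/(kJ)$. Summing \eqref{eq:step} over $i$ now yields
\[
\E|F(\rho_J)-F(\rho_0)|\le\Big(\frac2b+A\Big(\frac{4c}J+k\eta+(1+4\sqrt c)\sqrt{kJ\eta}\Big)\Big)n.
\]
Here $A$ depends only on $b$, and $\phi_1(k,c)/k\to\alpha(c)$. Combining this bound with \eqref{eq:start} and \eqref{eq:end}, and choosing the parameters in the stated order, proves the lemma.
\end{proof}

The three lemmas combine into the transference principle used in all the main proofs.

\begin{prop}\label{prop:transfer}
There is an absolute constant $C_*\ge1$ such that, for $c>0$, $0<t\le1$ and $0<\eps<1$, all sufficiently small $\eta>0$ have the following property. If $n\ge1/\eta$ and $\mu$ is $\eta$-diffuse with model $\mu'$, then each conclusion below holds with probability at least $1-e^{-\eps^2n/16}$.
\begin{enumerate}
\item[(i)] Suppose that $\mu$ has mass $c$, that $\hat\mu\ge-\eps/C_*$, and that $\mu'$ is supported in $\{|x|\le\eps N/(C_*dc)\}$. Then every $B\subseteq\Omega$ satisfies
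\begin{equation}\label{eq:transfer}
|B|\le(\psi_t(c)+\eps)n+\frac t{2p}\sum_{x,y\in B}\mu(x-y).
\end{equation}
\item[(ii)] Suppose that $p\le\eta$ and that $\mu=p\one_T$ has mass at most $c$, where $0\notin T$. Then some $B\subseteq\Omega$ with $|B|\ge(\alpha(c)-\eps)n$ has no difference in $T$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $o(1)$ denote quantities that tend to zero with $\eta$, for fixed $c,t,\eps$. On $V$ put $H(x,y)=\mu(x-y)/p$ and $H'(x,y)=\mu'(x-y)/p$. By Plancherel, $\|H-H'\|\le\eta/p$. Lemma \ref{lm:spectral} gives $I_t(H)=I_t(H')+o(1)n$. The function
\[
f_t(\Omega)=\E\big[\Psi_t(G_H[\Omega])\mid\Omega\big]
\]
has mean $I_t(H)$ and satisfies the hypothesis of Lemma \ref{lm:conc}.

In case (ii), $G_H$ is deterministic and $f_1(\Omega)$ is the independence number of $G_H[\Omega]$. Lemma \ref{lm:lower}, applied to $H'$, gives $I_1(H)\ge(\alpha(c)-\eps/2)n$. Lemma \ref{lm:conc} finishes the proof.

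In case (i), every $B\subseteq\Omega$ satisfies $f_t(\Omega)\ge|B|-tH(B)/2$. By Lemma \ref{lm:conc}, it suffices to show that $I_t(H')\le(\psi_t(c)+\eps/3)n$.

Put $\tau=2\eps/C_*$. For small $\eta$ we have $\hat{\mu'}\ge-\tau$, so all eigenvalues of $H'$ are at least $-\tau/p$. Write $H'=H_++H_0$, where $H_+$ is the spectral part with eigenvalues above $\tau/p$. Then $H_+$ is positive semidefinite and $\|H_0\|\le\tau/p$. Moreover,
\[
\|H_0\|_F^2\le\|H'\|_F^2\le\frac{\eta c|V|}p,\qquad\tr H_+\le\frac p\tau\|H'\|_F^2\le\frac{\eta c|V|}\tau.
\]
Thus $\sum_x|H_0(x,x)|\le\tr H'+\tr H_+=o(1)|V|$, and \eqref{eq:RV} gives
\[
\E\|H_0|_\Omega\|_\square\lesssim(\tau+o(1))n.
\]

Let $\deg x=\sum_{y\in\Omega}H'(x,y)$ and $\Delta=\sum_{x\in\Omega}|\deg x-c|$. The variable $\deg x$ has variance at most $\eta c$ and mean in $[0,c]$. Its mean equals $c$ outside a boundary layer containing at most $\eps|V|/(C_*c)$ points. Forcing $x$ into $\Omega$ changes it by at most $\eta$. Hence $\E\Delta\le(\tau+o(1))n$.

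Suppose that $m=|\Omega|\ge1$. For $X\subseteq\Omega$ put $a=|X|/m$ and
\[
v=\one_X-a\one_\Omega=(1-a)\one_X-a\one_{\Omega\setminus X}.
\]
Then $v\cdot H'v\ge v\cdot H_0v\ge-\|H_0|_\Omega\|_\square$. Expanding the left side gives
\[
H'(X)\ge2a\sum_{x\in X}\deg x-a^2\sum_{x\in\Omega}\deg x-\|H_0|_\Omega\|_\square\ge\frac{c|X|^2}m-3\Delta-\|H_0|_\Omega\|_\square.
\]
By \eqref{eq:mono}, $\Phi_t(H'|_\Omega)\le\phi_t(m,c)+3\Delta+\|H_0|_\Omega\|_\square$. The error in \eqref{eq:couple} for $H'|_\Omega$ has expectation at most $(2+c)\eta n$. Since $n\ge1/\eta$, we conclude that
\[
I_t(H')\le\big(\psi_t(c)+O(\tau)+o(1)\big)n,
\]
with an absolute implied constant. Choose $C_*$ large and then $\eta$ small.
\end{proof}

\section{Proof of the Main Results}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Write $\kappa=\kappa(\delta)$. Put $t=1$, $c=\kappa+\eps/2$ and $\bar c=\kappa+\eps$. Since $\alpha(c)<\delta$, we can choose $c_0>0$ with
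\begin{equation}\label{eq:gap}
\psi_t(c)+t\bar cc_0/2<\delta.
\end{equation}
If instead $c_0<\delta^2$ is prescribed, take $c$ large, $\bar c=c+1$ and $t=1/(\delta c)$. Then \eqref{eq:gap} holds by Lemma \ref{lm:mono}. In both cases we prove (i) and (iii) with threshold $\bar c$.

Choose $0<\eps'<1$ with
\[
\psi_t(c)+t\bar cc_0/2+\eps'<\delta(1-\eps'),\qquad\alpha(\kappa-\eps)-\eps'>\delta(1+\eps').
\]
Let $\eta\le\eps'/C_*$ be admissible in Proposition \ref{prop:transfer} for both $(c,t,\eps')$ and $(\kappa-\eps,1,\eps')$. For $d\ge5$, the proportion of points of $S_\lambda$ whose coordinates have greatest common divisor above $R$ is $\lesssim_d\sum_{g>R}g^{2-d}$. Choose $R$ so that this proportion is at most $1-c/\bar c$. For $d\le4$ take $R=1$.

Obtain $\cQ$ and $L$ from Lemma \ref{lm:Q} with accuracy $\eta/(1+c)$, and put
\[
c_2=\min\big\{1,(\eps'/(C_*dcL))^2\big\}.
\]
By Lemma \ref{lm:conc}, we may discard an event of probability at most $2e^{-\eps'^2n/4}$ and assume that $\big||\Omega|-n\big|\le\eps'n$.

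Fix $\Lambda\subseteq[1,c_2N^2]$ with $|\cQ|w(\Lambda)\ge\bar c$, and suppose that $\Lambda$ is a singleton or $d\ge5$. If $\Lambda=\{\lambda\}$, let $S=S_\lambda$. Otherwise let $S$ consist of the points of $\bigcup_{\lambda\in\Lambda}S_\lambda$ with greatest common divisor at most $R$. Then $S$ is $R$-reduced and $|S|\ge(c/\bar c)\sum_{\lambda\in\Lambda}|S_\lambda|$, so $p|\cQ||S|\ge c$.

The measure $\mu=c\nu$ from Lemma \ref{lm:Q}, with model $c\nu'$, therefore satisfies the hypotheses of Proposition \ref{prop:transfer}(i). If $\cC^\cQ_\lambda(B)<c_0$ for every $\lambda\in\Lambda$, then
\[
\sum_{x,y\in B}\mu(x-y)\le\frac c{|S|}\sum_{\lambda\in\Lambda}|S_\lambda|\,c_0\,pn\le\bar cc_0\,pn,
\]
and \eqref{eq:transfer} gives $|B|<\delta(1-\eps')n\le\delta|\Omega|$. So outside an event of probability $e^{-\eps'^2n/16}$, every $\delta$-dense $B$ has $\cC^\cQ_\lambda(B)\ge c_0$ for some $\lambda\in\Lambda$.

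For (i), take a union bound over at most $N^2$ singletons. If any $\lambda$ qualifies, then $|S_\lambda|\le2(2N+1)^{d-1}$ forces $N\lesssim n$. The factor $N^2$ is then absorbed for $n\ge c_1$.

For (iii), it suffices to treat the minimal sets with $|\cQ|w(\Lambda)\ge\bar c$. Each is a set of weight at most $\bar c$ together with one point. By Lemma \ref{lm:count}(i) there are at most $e^{\eps'^2n/32}$ of them, and the union bound applies again.

For (ii), put $\mu=p\one_{\cQ\cdot S_\lambda}$. It has mass at most $\kappa-\eps\le c$, so it is $\eta$-diffuse by Lemma \ref{lm:Q}. Also $p\le c/|\cQ|\le\eta$. With the required probability, Proposition \ref{prop:transfer}(ii) gives $B$ with $\cC_\lambda^\cQ(B)=0$ and $|B|\ge\delta(1+\eps')n\ge\delta|\Omega|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Put $c=\kappa(\delta/2)$. The bound $\alpha(c)\ge1-c/2$ and Frieze's asymptotic give $1\le c\lesssim\delta^{-2}$. Set
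\[
\eps=\delta/8,\qquad\tau=\eps/C_*,\qquad\rho=\tau/(dc),\qquad L=\lceil4c/\tau\rceil+1.
\]
By \eqref{eq:nu} there is $1\le A\lesssim_dL^{d-2}$ with $\nu_\lambda\le A\sigma_\lambda$. Put $M=4Ac/\delta$, which is at most $(2/\delta)^{O_d(1)}$.

Take $\eta$ from Proposition \ref{prop:transfer} for $(c,1,\eps)$, then $C$ from Lemma \ref{lm:diffuse}, and $a,q_0$ from Lemma \ref{lm:ramp}. The multiples of $q$ up to $C^2p^{-2/d}$ have weight $\lesssim_dC^d/q$. Choose a multiple $q$ of $q_0$, independent of $p$, for which this weight is at most $\eta/4$.

Let $\Gamma$ be any set of multiples of $q$ in $[1,\rho^2N^2/4]$. Start from $u=0$ and visit the elements $\lambda\in\Gamma$ in increasing order. Make each $u_\lambda$ as large as possible subject to \eqref{eq:ramp} and
\[
u_\lambda\le p|S_\lambda|/A,\qquad\sum u_\lambda\le c.
\]
Call the block $[2^j,2^{j+1})$ \emph{full} if in the end $T_{j+1}=(1+a)T_j$. Since $\tau\le T_j\le\tau+c$, the number of full blocks is at most
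\[
K_0=\frac{\log(1+c/\tau)}{\log(1+a)}\lesssim_d\log(2/\delta).
\]

Call $\Gamma$ \emph{rich} if $\sum u_\lambda=c$. In that case $\mu=\sum u_\lambda\nu_\lambda$ has mass $c$ and satisfies $\mu\le p$. Lemma \ref{lm:ramp} gives $\hat\mu\ge-\tau$. By Lemma \ref{lm:diffuse} and the choice of $q$, it is $\eta$-diffuse. Its model is supported in the ball of radius $\rho N/2+Cp^{-1/d}$, which is at most $\rho N$ for large $n$. So Proposition \ref{prop:transfer}(i) applies to $\mu$.

We count the measures that arise. The sequence $u$ is recovered by running the procedure on its own support. At most $K_0+1$ points of the support have $u_\lambda<p|S_\lambda|/A$, since such a point is the last one of a full block or the last one overall. The remaining points have total weight at most $Ac$. By Lemma \ref{lm:count}(i), at most $e^{\eps^2n/32}$ measures arise. Hence, with probability at least $1-e^{-\mathfrak cn}$, inequality \eqref{eq:transfer} holds for all of them and $|\Omega|>3n/4$.

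On this event let $B$ be $\delta$-dense. Let $\Gamma$ consist of the multiples $\lambda\le\rho^2N^2/4$ of $q$ with $\cC_\lambda(B)<1/M$. If $\Gamma$ were rich, then \eqref{eq:transfer} would give
\[
|B|\le\Big(\frac\delta2+\frac\delta8+\frac{Ac}{2M}\Big)n=\frac{3\delta n}4<\delta|\Omega|,
\]
a contradiction. So $\Gamma$ is not rich, and $u_\lambda=p|S_\lambda|/A$ for every $\lambda\in\Gamma$ outside the full blocks. Let $E$ be the union of the full blocks and the $O_d(\log(2/\delta))$ blocks meeting $(\rho^2N^2/4,N^2]$. Then $\Lambda=\Gamma\setminus E$ has weight at most $Ac\le M$, as required.
\end{proof}

In the remaining proofs, the \emph{top blocks} below $X$ are the $K+1$ largest dyadic blocks contained in $[1,X]$. At least one of them is disjoint from any given union of $K$ blocks.

\begin{proof}[Proof of Proposition \ref{prop:C}]
(a) Join two points of $\Omega$ when their squared distance lies in $\Lambda$. Every graph has an independent set of size at least $\sum_x(1+\deg x)^{-1}$, by the Caro--Wei bound. By Jensen's inequality, the expected independence number is at least $n/(M+1)$. By Lemma \ref{lm:conc}, with probability tending to $1$ there is an independent set of size at least $|\Omega|/(2M+2)$.

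For each block $[2^j,2^{j+1})$ of $E$, tile $\R^d$ by half-open cubes of side $\sqrt{2^j/d}$, and color the cubes by their indices modulo $2d$. Two points of one color have squared distance less than $2^j$ or greater than $(2d-1)^22^j/d\ge2^{j+1}$. Refine these $K$ colorings by the residue class modulo $q$, and take the largest color class of the independent set. This proves the first assertion.

Now let $d\ge5$ and $2\delta\le(2d)^{-d(K+1)}$. The first assertion, with modulus $1$ and $\Lambda=\varnothing$, gives a $\delta$-dense set that misses all top blocks below $N^2$. In each of them the multiples of any fixed $q$ have weight $\gtrsim n\to\infty$. So Theorem \ref{thm:B} fails with this $K$.

(b) Let $X=bp^{-2/d}$, where $b$ is a large constant. The hypotheses give $n=o(X)$ and $X=o(N^2)$. For fixed $\cQ$, the expected number of pairs in $\Omega$ with squared distance at most $(\max\cQ)^2X$ is $O(npX^{d/2})=O(n)=o(X)$. By Markov's inequality, with probability tending to $1$, all but $o(X)$ integers $\lambda\le X$ have $\cC^\cQ_\lambda(\Omega)=0$. In each top block below $X$, the multiples of $q$ with this property have weight $\gtrsim_{d,q,K}b^{d/2}$. This exceeds any prescribed constant when $b$ is large.

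(c) For $d\le4$, a vector whose squared length is divisible by $8$ has even coordinates. So if $|v|^2$ is an odd multiple of $4^k$ with $k\ge1$, then $v\in2^{k-1}\Z^d\setminus2^{k+1}\Z^d$. Color $x$ by $(\lfloor x_i/2^{k-1}\rfloor\bmod4)_{i\le d}$, a variant of the periodic example in \cite{GP}. Adding such a $v$ changes the color.

Let $2^k$ be the exact power of $2$ dividing $2q$. The largest color class of $\Omega$ is $4^{-d}$-dense and misses every odd multiple of $4q^2$. These numbers are the squared lengths of the vectors $2qv$ for which $v$ has odd coordinate sum, among others. So their weight in each top block below $N^2$ is $\gtrsim_{d,q,K}n\to\infty$.

(d) The measure $\mu=p\sum_{q\in\cQ}\one_{qS_\lambda}$ has mass at most $\kappa(\delta)-\eps$. It vanishes on $\{|x|\le Cp^{-1/d}\}$ unless $\lambda\le C^2p^{-2/d}$, and in that case its whole mass is $O(p^{2/d})$. By Lemma \ref{lm:diffuse}, it is $\eta$-diffuse for any fixed $\eta$ once $p$ is small. Conclude as in the proof of Theorem \ref{thm:A}(ii).
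\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:D}]
The proof of Theorem \ref{thm:B} used the lower bound on $p$ only to make $n$ large and to apply Lemma \ref{lm:count}(i). Using Lemma \ref{lm:count}(ii) instead, we obtain its conclusion whenever $n$ is large, for those $\lambda$ with $np|S_\lambda|\ge c_1\log N$.

In (i), each number $4^jq^2\lambda$ has weight greater than $M$, since $2^jqS_\lambda\subseteq S_{4^jq^2\lambda}$. It therefore lies outside $\Lambda$ and, as $n\ge N$, satisfies the restriction just stated. These $K+1$ numbers belong to distinct blocks, so one of them lies outside $E$.

In (ii), all $\lambda$ in the top blocks below $N^2$ have $np|S_\lambda|\gtrsim N^{2(d-1-\gamma)}$, so they satisfy the restriction. One of these blocks is disjoint from $E$. It contains $\gtrsim N^2$ multiples of $q$, and only $O(N^{\gamma+2-d})=o(N)$ of them lie in $\Lambda$. The others belong to $D^2(B)$ and include a run of $\gtrsim N^2/(1+N^{\gamma+2-d})$ consecutive multiples of $q$. The upper bound $|D^2(B)|\le4dN^2+1$ is trivial.
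\end{proof}

\end{document}
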